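\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}

\title{A Delzant theorem for twisted generalized K\"ahler structures of types $B_n$ and $D_n$}
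\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} We classify toric generalized K\"ahler structures on exact and odd exact Courant algebroids over compact simply connected manifolds. No hypothesis is made on the twisting forms or on the types of the two generalized complex structures. The Delzant polytope is replaced by two polyhedra, in dual vector spaces, whose recession cones are polar to each other. Metrics correspond to convex functions whose gradient maps one polyhedron onto the other, and we prove that such functions always exist. The Courant algebroid is twisted exactly when the cones are not linear subspaces. The resulting list contains every compact simply connected generalized K\"ahler manifold with a maximal torus action. As applications, every pointed rational cone with interior yields compact twisted examples, and every closed simply connected five-manifold with non-zero torsion-free second homology carries a twisted $B_5$-generalized K\"ahler structure.

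\tableofcontents

\section{Introduction}

Generalized K\"ahler structures were defined by Gualtieri \cite{gualtieri} on exact Courant algebroids (type $D_n$), which are twisted by a closed $3$-form $H$. Cort\'es and David \cite{cd} extended the notion to the odd exact Courant algebroids of Rubio \cite{rubio} (type $B_n$), which are twisted by a $3$-form $H$ and a $2$-form $F$. The left-invariant structures classified in \cite{cd} are all untwisted, and that paper asks for twisted examples.

Even in type $D_n$, compact twisted structures are known through separate constructions. These include compact Lie groups \cite{gualtieri} and reductions \cite{bcg}, surfaces of class VII \cite{ag}, blow-ups \cite{duran}, solvmanifolds and mapping tori \cite{bf}, and the threefolds of \cite{brienza}. In K\"ahler geometry, a large supply of examples with a complete description is provided by toric manifolds, through the theorems of Delzant \cite{delzant}, Guillemin \cite{guillemin} and Abreu \cite{abreu}. This theory has been extended to generalized K\"ahler structures for which one of the two generalized complex structures is symplectic \cite{boulanger,wang,hs}. That assumption forces $H$ to be exact, and the manifolds are those of Delzant. The local and non-compact toric geometry of generalized K\"ahler--Ricci solitons is studied in \cite{absu}.

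We develop the compact toric theory without the symplectic assumption, for types $B_n$ and $D_n$ together. The main new feature is that each of the two generalized complex structures has its own moment map. Each moment map diverges along the facets cut out by the other, so that a compact manifold is described by two unbounded polyhedra. All metrics in this paper are positive definite.\\

{\bf Structure of the paper and main results.} Section \ref{prelim} contains the basic definitions. A structure invariant under a torus $T$ is called \emph{toric} if the invariant functions commute for both of its Poisson structures (Definition \ref{def-toric}).

In Section \ref{polar} we study \emph{polar pairs}. These are simple polyhedra $P\subset V$ and $Q\subset V^*$ whose recession cones $\rec P$ and $\rec Q$ are polar to each other. Each polyhedron determines a compactification of the other. A \emph{potential} is a function on the interior of $P$, with positive definite Hessian, whose differential extends to a diffeomorphism $\bar P\to\bar Q$ of the compactifications, matching their facets.

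A \emph{toric datum} (Definition \ref{datum}) is a polar pair together with linear algebraic data satisfying a lattice condition. It determines a compact manifold with orbit space $\bar P$, and a Courant algebroid over it. The following summarizes Theorem \ref{main} and Propositions \ref{potentials} and \ref{twist}.

\begin{thm}\label{intro-main}
Up to isomorphism, toric generalized K\"ahler structures of type $B_n$ or $D_n$ on compact simply connected manifolds correspond bijectively to toric data endowed with a potential. The potentials of any polar pair form a non-empty convex set. The Courant algebroid is twisted if and only if $\rec P$ is not a linear subspace.
\end{thm}

Our toric condition is stronger than the mere invariance required in \cite{wang}. The next result, which combines Theorem \ref{maximal} and Corollary \ref{b2}, shows that it excludes no manifolds. Following Ishida \cite{ishida}, an effective action of $T$ on $M$ is \emph{maximal} if some isotropy group has dimension $\dim M-\dim T$. Examples are the actions on toric varieties, on Calabi--Eckmann manifolds and on moment-angle manifolds.

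\begin{thm}\label{intro-max}
Let $M$ be a compact simply connected generalized K\"ahler manifold, of type $D_n$, with a maximal action of a torus $T$ by automorphisms. Then $M$ is equivariantly diffeomorphic to the manifold of a toric datum. Moreover $\dim T\le\frac23\dim M$, and in the case of equality the given structure is toric. If $b_2(M)=0$, then $M$ is a product of $3$-spheres.
\end{thm}

The classification is proved in Section \ref{classification}. In Section \ref{twisting} we determine the twisting, and in Section \ref{examples} we obtain the following examples.

\begin{thm}\label{intro-ex}
i) Let $C\subset\R^d$, $d\ge1$, be a rational polyhedral cone with non-empty interior which contains no line. There is a compact simply connected $3d$-manifold with a twisted toric $B_{3d}$-generalized K\"ahler structure for which $\rec P=C$. If $d$ is even, it also has such a structure of type $D_{3d}$.

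ii) For every $r\ge0$, the manifold $\#_r(S^2\times S^4)\,\#_{r+1}(S^3\times S^3)$ has a twisted generalized K\"ahler structure of type $D_6$.

iii) Every closed simply connected $5$-manifold whose second homology group is non-zero and torsion-free has a $B_5$-generalized K\"ahler structure for which $F$ is not exact.
\end{thm}

The manifolds in ii) were known to carry pluriclosed metrics \cite{ggp}. The local geometry behind Theorem \ref{intro-main} is the Legendre duality between chiral and twisted chiral coordinates \cite{rv}, which we express as in Hitchin's description of Hessian metrics \cite{hitchin}. The global argument uses Minty's parametrization of monotone sets \cite{minty}.

\section{Preliminary material}\label{prelim}

\subsection{Generalized K\"ahler structures}

Let $E$ be an exact or odd exact Courant algebroid over an $n$-manifold $M$, with scalar product $\la\cdot,\cdot\ra$, anchor $\pi$ and Dorfman bracket $[\cdot,\cdot]$. Put $\varepsilon=0$ in the exact case and $\varepsilon=1$ in the odd exact case. We embed $T^*M$ in $E$ by $\la\alpha,v\ra=\alpha(\pi v)$.

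The algebroid $E$ is isomorphic to $E_{H,F}=TM\oplus T^*M\oplus\R^\varepsilon$, with bracket twisted by forms satisfying $dF=0$ and $dH=-F\wedge F$. A $1$-form $A$ and a $2$-form $b$ define an isomorphism $E_{H,F}\to E_{\tilde H,\tilde F}$, where
\begin{equation}\label{gauge}
\tilde F=F+dA,\qquad \tilde H=H-db-(2F+dA)\wedge A .
\end{equation}
Up to the sign of $\R^\varepsilon$, every isomorphism over the identity is of this form \cite{rubio,cd}. When $\varepsilon=0$ we take $F=0$ and $A=0$. We call $E$ \emph{twisted} if it is not isomorphic to $E_{0,0}$.

\begin{defn}
A \emph{linear generalized K\"ahler structure} on a space of signature $(n+\varepsilon,n)$ is a commuting pair $(\cG,\cF_1)$ with the following properties. The map $\cG$ is a self-adjoint involution and $\la\cG\cdot,\cdot\ra$ is positive definite. The map $\cF_1$ is skew, its kernel has dimension $\varepsilon$, and $\cF_1^2=-1$ on the orthogonal complement of the kernel. We put $\cF_2=\cG\cF_1$.

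A \emph{generalized K\"ahler structure} on $E$ is a smooth field of such pairs for which the $i$-eigenbundles $L_1,L_2$ of $\cF_1,\cF_2$ are closed under the bracket.
\end{defn}

For $\varepsilon=1$ this is the definite case of the notion in \cite{cd}. Linear structures exist unless $\varepsilon=0$ and $n$ is odd.

Let $E_\pm$ be the eigenbundles of $\cG$. The bundles $L_+=L_1\cap L_2$ and $L_-=L_1\cap\bar L_2$ lie in $(E_\pm)_\C$ and are closed under the bracket. For $\varepsilon=0$ their anchors define complex structures $J_\pm$ on $M$ \cite{gualtieri}. For $\varepsilon=1$ the kernel of $\cF_1$ is spanned by a section $u_0$ of $E_+$ or $E_-$ with $\la u_0,u_0\ra=\pm1$, and $[u_0,\cdot\,]$ preserves $\Gamma(L_1)$ and $\Gamma(L_2)$ by \cite[Lemma 4.13]{rubio}. For $\varepsilon=0$ we set $u_0=0$. In both cases
\begin{equation}\label{G}
\cG=-\cF_1\cF_2+\la\cdot,u_0\ra u_0 .
\end{equation}
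The form $\la\cG\cdot,\cdot\ra$ on $T^*M$ defines a Riemannian metric on $M$. The decomposition
\begin{equation}\label{split}
E=\cG T^*M\oplus T^*M\oplus\R^\varepsilon
\end{equation}
identifies $E$ with some $E_{H,F}$.

\subsection{Torus actions}

Let $T=\ft/2\pi\Lambda$ be a torus of dimension $k$, acting effectively on a compact connected manifold $M$. Put $d=n-k$. The action is \emph{locally standard} if every orbit has a neighbourhood $T^{k-q}\times D$, where $D\subset\R^{d-q}\times\C^q$ is a ball about $0$ and $T\cong T^{k-q}\times T^q$ acts in the standard way. We denote the coordinates of such a \emph{standard chart} by $t_i$, $s_i$ and $z_j=\rho_je^{i\theta_j}$.

The orbit space $\Delta$ is then a manifold with corners, with coordinates $r_j=\rho_j^2$ and $s_i$. A \emph{facet} of $\Delta$ is the closure of a connected stratum of codimension one. We write $\Delta^0$ for the interior of $\Delta$ and $M^0$ for its preimage.

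\begin{defn}\label{def-toric}
Suppose that the action lifts to an action on $E$ by automorphisms of a generalized K\"ahler structure. The structure is \emph{toric} if, for all invariant functions $f$ and $h$,
\[
\la\cF_1df,dh\ra=\la\cF_2df,dh\ra=0,\qquad \la u_0,df\ra=0 .
\]
\end{defn}

For a Hamiltonian action on a K\"ahler manifold this is the usual condition $k=n/2$.

We shall use the following result of Ishida \cite{ishida}. Let $(M,J)$ be a compact connected complex manifold with a maximal holomorphic action of $T$. Then $M$ is equivariantly biholomorphic to the quotient of a smooth toric variety of $T^\C$ by a connected complex subgroup acting freely and properly. In particular, the action is locally standard, and $\ft x+J\ft x$ is the subspace of $T_xM$ fixed by the isotropy group of $x$, for every $x\in M$.

\section{Polar pairs and their potentials}\label{polar}

\subsection{Compactification}

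Let $V$ be a real vector space of dimension $d$. We give $V\oplus V^*$ the scalar product for which $V$ and $V^*$ are isotropic and dual to each other. Consider polyhedra with non-empty interior
\[
P=\{\mu\in V\mid \ell_a(\mu)\ge0,\ a\in\cA\},\qquad
Q=\{\xi\in V^*\mid \ell_b(\xi)\ge0,\ b\in\cB\},
\]
with one inequality for each facet. Here $\ell_f=\la v_f,\cdot\ra+c_f$, with \emph{normals} $v_a\in V^*$ and $v_b\in V$. The functions $\ell_f$ are part of the data, and we also regard them as functions on $V\oplus V^*$. The sets $\cA$ and $\cB$ may be empty.

A subset of $\cA$ is a \emph{face set} if it is the set of inequalities active at some point of $P$, and similarly for $\cB$. The polyhedra are \emph{simple} if the normals in each face set are linearly independent. The recession cone of $P$ is $\rec P=\{y\in V\mid\la v_a,y\ra\ge0,\ a\in\cA\}$.

\begin{defn}
Simple polyhedra $P,Q$ form a \emph{polar pair} if
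\[
\rec Q=\{x\in V^*\mid\la x,y\ra\le0\ \text{for all}\ y\in\rec P\}.
\]
\end{defn}

The condition is symmetric in $P$ and $Q$, and it is equivalent to
\begin{equation}\label{polarity}
\rec P=-\cone\{v_b\mid b\in\cB\}.
\end{equation}
It implies $\la v_a,v_b\ra\le0$ for all $a\in\cA$ and $b\in\cB$.

For a face set $\tau\subset\cB$, choose linear coordinates $(m_b,y_i)$ on $V$ such that $m_b(v_{b'})=\delta_{bb'}$ and $y_i(v_b)=0$ for $b,b'\in\tau$. The functions $(e^{2m_b},y_i)$ embed $V$ as the interior of $V_\tau=[0,\infty)^\tau\times\R^{d-|\tau|}$. Gluing $V_\tau$ and $V_{\tau'}$ along $V_{\tau\cap\tau'}$ gives a manifold with corners $\bar V$, with one stratum $V/\spn\{v_b\}_{b\in\tau}$ for each $\tau$. As for toric varieties, $\bar V$ is Hausdorff because the cones $\cone\{v_b\}_{b\in\tau}$ form a fan. This is the normal fan of $Q$, and its support is $\cone\{v_b\}_{b\in\cB}$.

We denote by $\bar P$ the closure of $P$ in $\bar V$, and define $\bar Q$ symmetrically.

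\begin{lem}\label{compactification}
For a polar pair, $\bar P$ is a compact manifold with corners whose facets are indexed by $\cA\sqcup\cB$. The sets of facets passing through a point are exactly the unions $\sigma\cup\tau$ of face sets $\sigma\subset\cA$ and $\tau\subset\cB$ such that $\la v_a,v_b\ra=0$ for all $a\in\sigma$, $b\in\tau$.
\end{lem}

\begin{proof}
By (\ref{polarity}), $P$ is the union of the sets $K-\cone\{v_b\}_{b\in\tau}$ for a fixed compact set $K$. Each has compact closure in $V_\tau$, so $\bar P$ is compact.

A point $x$ in the stratum $\tau$ of $\bar V$ is the limit of a ray $\mu_0-t\sum_{b\in\tau}v_b$. If $v_a$ is orthogonal to all $v_b$ with $b\in\tau$, then $\ell_a$ is smooth near $x$. Otherwise $\ell_a$ tends to $+\infty$ at $x$.

If all $\ell_a(x)\ge0$, the ray eventually lies in $P$, with active set $\sigma=\{a\mid\ell_a(x)=0\}$. Hence $\sigma$ is a face set, and $\bar P$ is defined near $x$ by the independent inequalities $\ell_a\ge0$, $a\in\sigma$. Every orthogonal pair $(\sigma,\tau)$ occurs, as one sees by taking $\mu_0\in P$ with active set $\sigma$.
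\end{proof}

At a point with facets $\sigma\cup\tau$, choose a basis $\{v_a,m_b,y_i\}$ of $V^*$, with $a\in\sigma$ and $b\in\tau$, such that $m_b(v_{b'})=\delta_{bb'}$ and $y_i(v_b)=0$. We call
\begin{equation}\label{adapted}
r_a=\ell_a(\mu),\qquad r_b=e^{2m_b(\mu)},\qquad s_i=y_i(\mu)
\end{equation}
\emph{adapted coordinates} on $\bar P$.

\begin{defn}
A \emph{potential} for a polar pair is a smooth function $\psi$ on the interior of $P$, with positive definite Hessian, such that $d\psi$ extends to a diffeomorphism $\bar P\to\bar Q$ preserving the indices of the facets.
\end{defn}

\subsection{From local conditions to a polar pair}

Let $\Delta$ be a compact connected $d$-manifold with corners, whose facets are divided into two sets $\cA$ and $\cB$. Suppose that each facet carries a function $\ell_f=\la v_f,\cdot\ra+c_f$, with $v_a\in V^*$ and $v_b\in V$. A smooth map $\phi=\mu+\xi:\Delta^0\to V\oplus V^*$ is \emph{admissible} if the following conditions hold near every point of $\Delta$. Here $(r_j,s_i)$ are corner coordinates, and $j$ runs over the facets through the point.
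\begin{itemize}
\item[(A1)] The $v_j$ are linearly independent, and $\tilde\phi=\phi-\frac12\sum_jv_j\log r_j$ is smooth.
\item[(A2)] The functions $\ell_j(\phi)/r_j$ are smooth and positive.
\item[(A3)] The form $\la d\tilde\phi,d\tilde\phi\ra$ is positive definite on the stratum $\{r=0\}$.
\end{itemize}
At interior points, (A3) says that $\phi$ is a spacelike immersion. Conditions (A1) and (A2) imply that the $v_j$ are mutually orthogonal.

\begin{prop}\label{global}
If $\phi$ is admissible, the functions $\ell_f$ define a polar pair $(P,Q)$. The maps $\mu$ and $\xi$ extend to diffeomorphisms $\Delta\to\bar P$ and $\Delta\to\bar Q$ which preserve the indices of the facets.
\end{prop}

\begin{proof}
We first show that at a point with facets $\sigma\cup\tau$, the functions (\ref{adapted}) are corner coordinates on $\Delta$. By (A1) and (A2), the first two groups are defining functions of the facets, and the third group is smooth. Write $\tilde\phi=\tilde\mu+\tilde\xi$. If $X$ is tangent to the stratum, then $d\tilde\phi(X)$ is orthogonal to all $v_j$, by (A2). If $X$ also annihilates the functions $y_i(\mu)$, then $d\tilde\mu(X)\in\spn\{v_b\}_{b\in\tau}$. Thus $\la d\tilde\mu(X),d\tilde\xi(X)\ra=0$, and $X=0$ by (A3). This proves the claim.

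Now identify $V^*$ with $V$ by a Euclidean product, and consider the $V$-valued maps $\zeta_\pm=\mu\pm\xi$. We have $|d\zeta_+|^2-|d\zeta_-|^2=2\la d\phi,d\phi\ra>0$, so $\zeta_+$ is a local diffeomorphism. The normals at a boundary point remain independent in $V$, because the two groups are orthogonal. By (A1), $\zeta_+$ is therefore proper. It is a covering of $V$, and hence a diffeomorphism. The differential of $\zeta_-\circ\zeta_+^{-1}$ has norm less than one, which gives
\begin{equation}\label{monotone}
\la\mu(x)-\mu(x'),\xi(x)-\xi(x')\ra>0\qquad\text{for all }x\ne x'\text{ in }\Delta^0 .
\end{equation}
In particular $\mu$ is injective. Let $x'$ tend to a generic point of a facet $a\in\cA$. Then $\mu(x')$ converges to a zero of $\ell_a$, while $\xi(x')=\frac12v_a\log r_a+O(1)$. So (\ref{monotone}) gives $\ell_a(\mu(x))\ge0$. Hence $\mu$ takes values in $P=\{\ell_a\ge0,\ a\in\cA\}$.

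Let $\Delta'$ be the complement of the facets in $\cB$. By (A1), $\mu$ extends to a proper map $\Delta'\to P$. It maps a neighbourhood of a point with facets $\sigma$ diffeomorphically onto an open subset of $\{\ell_a\ge0,\ a\in\sigma\}$. This subset lies in $P$, so it is open in $P$. Thus $\Delta'\to P$ is a covering, and it has one sheet by injectivity. It follows that $P$ is simple, with facets indexed by $\cA$. The same argument applies to $Q$.

By (A1) and compactness, $P$ lies within a bounded distance of $-\cone\{v_b\}$. Approaching the facet $b$ shows that $-v_b\in\rec P$. This proves (\ref{polarity}).

Finally, near a point with facets $\sigma\cup\tau$ there are points with facets $\tau$ only, so $\tau$ is a face set of $Q$. By the first paragraph, $\mu$ extends to a local diffeomorphism $\Delta\to\bar P$. This is again a covering with one sheet. The argument for $\xi$ is symmetric.
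\end{proof}

\subsection{Existence of potentials}

\begin{prop}\label{potentials}
Let $(P,Q)$ be a polar pair.

i) A function $\psi$ is a potential if and only if $\phi=\mu+d\psi(\mu)$ is admissible on $\bar P$.

ii) The potentials form a non-empty convex set, and any two differ by a smooth function on $\bar P$.
\end{prop}

\begin{proof}
i) One implication is Proposition \ref{global}. If $\psi$ is a potential, then (A1) and (A2) follow by comparing adapted coordinates on $\bar P$ and $\bar Q$. On a stratum $\sigma\cup\tau$, the maps $d\tilde\mu$ and $d\tilde\xi$ induce isomorphisms onto the dual spaces
\[
\{v_a\}_{a\in\sigma}^\perp/\spn\{v_b\}_{b\in\tau},\qquad
\{v_b\}_{b\in\tau}^\perp/\spn\{v_a\}_{a\in\sigma},
\]
where the annihilators are taken in $V$ and $V^*$. So $\la d\tilde\mu,d\tilde\xi\ra$ is non-degenerate there. It is a limit of positive symmetric forms, and (A3) follows.

ii) Conditions (A1)--(A3) are convex in $\psi$. For two potentials, $d\psi-d\psi'$ is a smooth $V^*$-valued function on $\bar P$, whose pairing with $v_b$ vanishes on the facet $b$. The singular part of $d\mu$ is $\frac12\sum v_b\,dr_b/r_b$. Hence $\la d\psi-d\psi',d\mu\ra$ is a smooth form, and $\psi-\psi'$ is smooth.

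For existence, fix a Euclidean norm and consider the following variant of Guillemin's function on $Q$:
\[
G(\eta)=\tfrac12|\eta|^2+\tfrac12\sum_{b\in\cB}\ell_b(\eta)\log\ell_b(\eta).
\]
On the open face with active set $\tau$ it has positive Hessian, superlinear growth and infinite slope at the boundary. So the differential of its restriction is a diffeomorphism onto $V/\spn\{v_b\}_{b\in\tau}$. Near this face, $e^{2m_b(dG)}$ is a positive smooth multiple of $\ell_b$ for $b\in\tau$, and the other coordinates of $dG$ in $V_\tau$ are smooth. Hence $dG$ extends to a diffeomorphism $Q\to\bar V$. Denote its inverse by $\eta:\bar V\to Q$. On $V$, this inverse is the differential of the Legendre transform $G^*$.

Choose a smooth convex function $\chi$ on $(0,\infty)$, with $\chi'(t)=\frac12\log t$ for small $t$ and $\chi(t)=0$ for $t\ge1$. Put
\[
\psi=G^*+\sum_{a\in\cA}\chi(\ell_a),\qquad
\xi=d\psi=\eta+\sum_{a\in\cA}\chi'(\ell_a)\,v_a .
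\]
Consider a point of $\bar P$ with facets $\sigma\cup\tau$. Terms for which $v_a$ is not orthogonal to some $v_b$, $b\in\tau$, vanish near the point, since $\ell_a\to\infty$ there. Terms with $a\in\sigma$ equal $\frac12v_a\log r_a$. All other terms are smooth. This proves (A1). It also gives $\ell_b(\xi)=\ell_b(\eta)$ for $b\in\tau$, which proves (A2). Finally,
\[
\la d\mu(X),d\xi(X)\ra\ge|d\eta(X)|^2
\]
in the interior. Taking $X$ to be a combination of the $\partial_{s_i}$ and passing to the boundary gives (A3).
\end{proof}

\section{The classification}\label{classification}

\subsection{Statement of results}

\begin{defn}\label{datum}
A \emph{toric datum} $\cD$ consists of:
\begin{enumerate}
\item a polar pair $P\subset V$, $Q\subset V^*$, with $\dim V=d$;
\item a space $W_0$ of signature $(m+\varepsilon,m)$ with a linear generalized K\"ahler structure;
\item an isotropic subspace $I$ of $W=V\oplus V^*\oplus W_0$, of dimension $k=d+m$.
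\end{enumerate}
Let $p:W\to\ft:=W/I^\perp$ be the projection. We require that the vectors $p(v_f)$ generate a lattice $\Lambda$ of rank $k$ in $\ft$, and that those belonging to the facets through any point of $\bar P$ form part of a basis of $\Lambda$.
\end{defn}

Put $T=\ft/2\pi\Lambda$. Let $M(\cD)$ be obtained from $\bar P\times T$ by collapsing, over each facet $f$, the circle generated by $p(v_f)$.

\begin{thm}\label{main}
i) The space $M(\cD)$ is a compact simply connected manifold of dimension $n=2d+m$. It carries a Courant algebroid $E(\cD)$, which is exact for $\varepsilon=0$ and odd exact for $\varepsilon=1$. Every potential defines a toric generalized K\"ahler structure on $E(\cD)$.

ii) Every toric generalized K\"ahler structure over a compact simply connected manifold is equivariantly isomorphic to one of these. The datum and the potential are unique, up to linear isomorphisms, translations of $P$ and $Q$, and the addition of a constant to $\psi$.
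\end{thm}

\begin{thm}\label{maximal}
Let $M$ be compact and simply connected, with a generalized K\"ahler structure on an exact Courant algebroid. Suppose that a torus acts by automorphisms, and that its action on $M$ is maximal. Then $M$ is equivariantly diffeomorphic to $M(\cD)$ for a toric datum $\cD$ with $\varepsilon=0$. The datum can be chosen so that the given structure is toric whenever the normals span $V\oplus V^*$.
\end{thm}

\subsection{Proofs of Theorems \ref{main} and \ref{maximal}}

\subsubsection{The construction}

We prove Theorem \ref{main} i). Write $\Delta=\bar P$ and $M=M(\cD)$.

\emph{The manifold.} Let $J$ be the set of facets through a point of $\Delta$. Corner coordinates, together with a basis of $\Lambda$ containing $\{p(v_j)\}_{j\in J}$, define a standard chart with $z_j=\sqrt{r_j}\,e^{i\theta_j}$. Other choices multiply $z_j$ by a nowhere zero smooth function, so these charts form an atlas. We have $M^0=\Delta^0\times T$, and therefore $\pi_1(M)=\Lambda/\la p(v_f)\ra=0$.

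\emph{The Courant algebroid.} Over $M^0$ we take
\begin{equation}\label{model}
E^0=T\Delta^0\oplus T^*\Delta^0\oplus W,\qquad \pi(X+\alpha+w)=X+p(w).
\end{equation}
The bracket is determined by requiring that coordinate vector fields on $\Delta^0$, closed $1$-forms on $\Delta^0$ with constant coefficients, and constant sections of $W$ all commute. Any isotropic complement $I'$ to $I^\perp$ gives
\[
W=I'\oplus I\oplus\R^\varepsilon\cong\ft\oplus\ft^*\oplus\R^\varepsilon,
\]
and so identifies $E^0$ with the untwisted algebroid of $M^0$.

In a standard chart $U$ we choose $I'$ to contain all $v_j$, $j\in J$. This is possible because they span an isotropic subspace on which $p$ is injective. We then extend $E^0$ over $U$ as the untwisted algebroid of $U$.

We have $v_j=\partial_{\theta_j}$, and we put $v_j^*=d\theta_j\in I$. The smooth complex sections over $U$ are generated by
\begin{equation}\label{frame}
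Z_j=z_j^{-1}(\rho_j\partial_{\rho_j}-iv_j),\qquad
Z_j^*=z_j\Big(\frac{d\rho_j}{\rho_j}+iv_j^*\Big),
\end{equation}
their conjugates, the sections $\partial_{s_i}$ and $ds_i$, and the vectors of $W$ orthogonal to all $v_j$. Indeed, $Z_j=2\partial_{z_j}$ and $Z_j^*=dz_j$.

This module is unchanged if the $v_j^*$ are replaced by any vectors of $W$ with $\la v_j^*,v_l\ra=\delta_{jl}$, since the differences are among the generators. It is therefore independent of $I'$. For fixed $I'$ it is clearly independent of the coordinates. So the extensions agree on overlaps, and they define $E(\cD)$, on which $T$ acts. This algebroid is locally untwisted and satisfies $\ker\pi/T^*M=M\times I^\perp/I$. Hence it is exact or odd exact.

\emph{The structure over $M^0$.} Let $\psi$ be a potential, $\xi=d\psi(\mu)$, and let $g=\la d\mu,d\xi\ra$ be the Hessian of $\psi$. On $W_0$ we use the given linear structure. On its orthogonal complement in $E^0$ we define skew complex structures by
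\begin{equation}\label{structure}
\begin{aligned}
\cF_1X&=-d\xi(X), &\qquad \cF_1y&=d\la y,\xi\ra,\\
\cF_2X&=-d\mu(X), &\qquad \cF_2x&=d\la x,\mu\ra,
\end{aligned}
\end{equation}
where $X\in T\Delta^0$, $y\in V$ and $x\in V^*$.

Since $g$ is symmetric, $\cF_1\cF_2X=\cF_2\cF_1X=-gX$. The commutator of $\cF_1$ and $\cF_2$ anticommutes with both, and $T\Delta^0$ generates all four summands under these maps. So the commutator vanishes. The involution $\cG$ given by (\ref{G}) exchanges $X$ with $gX$ and $d\mu(X)$ with $d\xi(X)$. Hence $\la\cG\cdot,\cdot\ra$ is positive definite.

The bundle $L_2$ is spanned by the sections $X+i\,d\mu(X)$, with $X$ constant in the coordinates $\mu$, the sections $x-i\,d\la x,\mu\ra$, and constant vectors of $(W_0)_\C$. These sections commute, so $L_2$ is integrable. Using the coordinates $\xi$, so is $L_1$. The toric condition is clear from (\ref{structure}).

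\emph{Smoothness.} Use the adapted coordinates (\ref{adapted}). Let $\{v_a^*,v_b,e_i\}$ be the basis of $V$ dual to $\{v_a,m_b,y_i\}$, and take $v_b^*=m_b$. Then
\[
\mu=\sum_{a\in\sigma}(\rho_a^2-c_a)v_a^*+\sum_{b\in\tau}(\log\rho_b)\,v_b+\sum_is_ie_i .
\]
Substitution in (\ref{structure}) gives
\[
\cF_2Z_a=-2i\,\overline{Z_a^*},\quad
\cF_2Z_b=-iZ_b,\quad
\cF_2Z_b^*=iZ_b^*,\quad
\cF_2\partial_{s_i}=-e_i,\quad
\cF_2y_i=ds_i .
\]
The sections which appear here, their conjugates and a basis of $W_0$ form a smooth frame. Thus $\cF_2$ is smooth on $M$.

Since $\psi$ is a potential, adapted coordinates on $\bar Q$ are also corner coordinates on $\Delta$. The same computation in these coordinates shows that $\cF_1$ is smooth. By (\ref{G}), so is $\cG$. The algebraic identities and the integrability extend by continuity. The form $\la\cG\cdot,\cdot\ra$ is non-degenerate on $M$ and positive on $M^0$, so it is positive on $M$. This proves Theorem \ref{main} i).

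\subsubsection{The local form of the action}

For the rest of this section, $M$ is compact and simply connected. We assume either that the structure is toric, or that we are in the setting of Theorem \ref{maximal}.

\begin{lem}\label{standard}
The action is locally standard. At the centre of a standard chart, no non-zero complex combination of the $ds_i$ is orthogonal to $L_+$, or to $L_-$.
\end{lem}

\begin{proof}
In the maximal case this is Ishida's theorem, applied to $J_+$ and $J_-$. Assume that the structure is toric.

Let $K$ be the isotropy group of a point $x$, and let $S\subset T_xM$ be the orthogonal complement of its fixed subspace. The corresponding subspace of $(E_+)_x$ is orthogonal to $u_0$, and the anchor maps it isomorphically onto $S$. Hence $\cF_1$ makes $S$ a faithful unitary representation of $K$. Write $S=\C^q$, with characters $\chi_1,\dots,\chi_q$.

On $S^*$, the bivector $\la(\cF_1+\cF_2)\cdot,\cdot\ra$ is a non-zero multiple of the standard Poisson bivector of $\C^q$. By the slice theorem, homogeneous $K$-invariant polynomials on $S$ extend to $T$-invariant functions. The lowest order term of the toric condition shows that these polynomials Poisson commute.

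If $K\to T^q$ were not onto, there would be a relation $\prod\chi_j^{n_j}=1$ with some $n_l\ne0$. The invariant monomial $\prod_{n_j>0}z_j^{n_j}\prod_{n_j<0}\bar z_j^{-n_j}$ would then fail to commute with $|z_l|^2$. So $K=T^q$, and the action is locally standard.

Let $\alpha\ne0$ be a complex combination of the $ds_i$. The vector $(1-i\cF_1)(1\pm\cG)\bar\alpha$ lies in $L_\pm$. By the toric condition, its scalar product with $\alpha$ is $\pm\la\cG\bar\alpha,\alpha\ra\ne0$.
\end{proof}

\begin{lem}\label{untwist}
Over a standard chart, $E$ is equivariantly isomorphic to $E_{0,0}$.
\end{lem}

\begin{proof}
The forms $H$ and $F$ defined by (\ref{split}) are invariant. Since $b_1(M)=0$, every closed invariant $1$-form is the differential of an invariant function, and so vanishes on the orbits. For $X,Y\in\ft$ this applies first to $i_XF=df_X$, and then to the closed form $i_Yi_XH-2f_X\,df_Y$. Thus $F$ and $H$ vanish on every orbit.

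Now apply the equivariant Poincar\'e lemma relative to the central orbit of the chart. It gives an invariant form $A$ which vanishes on this orbit and satisfies $F+dA=0$. After the transformation (\ref{gauge}), the $3$-form is closed and still vanishes on this orbit. A second application removes it.
\end{proof}

\subsubsection{Reduction to the orbit space}

Paths in $\Delta$ lift to $M$, and the orbits are connected. So $\Delta$ and $\Delta^0$ are simply connected.

The invariant sections of $E$ over $M^0$ are the sections of a bundle over $\Delta^0$, which projects onto $T\Delta^0$ with kernel $\cK=(T^*\Delta^0)^\perp$. For $X\in T\Delta^0$, let $X^h$ be its lift to $\cG T^*\Delta^0$. Then $\cG X^h=gX$ for a Riemannian metric $g$ on $\Delta^0$. Put $\cW=\cK\cap\cG\cK\cong\cK/T^*\Delta^0$. Every invariant section has the form $X^h+\alpha+w$, with $\alpha\in T^*\Delta^0$ and $w\in\cW$.

The bracket with invariant sections induces a connection on $\cK/T^*\Delta^0$. In the charts of Lemma \ref{untwist}, a parallel frame is given by $\partial_{\theta_j},d\theta_j,\partial_{t_i},dt_i$ and $\R^\varepsilon$. Hence $\cW=\Delta^0\times W$, where $W$ has signature $(k+\varepsilon,k)$. The anchor gives a surjection $p:W\to\ft$, and $I=(\ker p)^\perp$ is isotropic of dimension $k$. The same charts show that the $W$-component of $[X^h+\alpha+w,\,Y^h+\beta+w']$ is
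\begin{equation}\label{bracket}
R(X,Y)+X(w')-Y(w),
\end{equation}
where $R$ is a $W$-valued $2$-form.

By Lemma \ref{standard}, the bundles $L_\pm$ project onto $(T\Delta^0)_\C$, and hence so do $L_1$ and $L_2$. Being isotropic, they contain no non-zero element of $(T^*\Delta^0)_\C$. Their intersections with $\cK_\C$ therefore embed in $\cW_\C$. By integrability and (\ref{bracket}), the images are constant isotropic subspaces $\fl_\pm,\fl_1,\fl_2\subset W_\C$.

Eigenvectors of $\cG$ in $\cK_\C$ lie in $\cW_\C$. Hence $\fl_\pm\subset L_\pm$, and $u_0$ is a section of $\cW$. For $a\in\Gamma(L_+)$ we have $[a,u_0]=-[u_0,a]\in\Gamma(L_+)$. So the derivatives of $u_0$ are real vectors of $\fl_+$, and $u_0$ is constant.

Let $W_0$ be the span of $u_0$ and of the real parts of $\fl_+$ and $\fl_-$. It carries a constant linear generalized K\"ahler structure. A count of dimensions shows that it has signature $(m+\varepsilon,m)$, with $m=k-d$. Its orthogonal complement $W_1\subset W$ has signature $(d,d)$.

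\begin{lem}\label{real-parts}
There is a decomposition $W_1=V\oplus V^*$ into isotropic subspaces with $\fl_1\cap W\subset V$ and $\fl_2\cap W\subset V^*$. The structure is toric if and only if both inclusions are equalities.
\end{lem}

\begin{proof}
A real vector of $\fl_1$ or $\fl_2$ is orthogonal to $\fl_\pm$, to their conjugates and to $u_0$. So it lies in $W_1$.

A vector $w\in\fl_1\cap\fl_2$ has lifts $w+\beta_j\in L_j$. Both are orthogonal to $L_+$, so $\beta_1=\beta_2$ and $w\in\fl_+$. If $w$ is real, it is zero. Thus the two isotropic spaces $\fl_j\cap W$ meet trivially.

To extend them to complementary isotropic subspaces, first split off a maximal non-degenerate part of their sum. The remainder is isotropic, and we complete an adapted basis of it to a Witt basis.

Finally, the lifts to $L_j$ of the real vectors of $\fl_j$ are the elements $\cF_j\alpha+i\alpha$, where $\alpha\in T^*\Delta^0$ and $\cF_j\alpha\in\cK$. Hence $\dim(\fl_j\cap W)=d$ if and only if $\cF_jT^*\Delta^0\subset\cK$.
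\end{proof}

For $X\in T\Delta^0$, there is a unique element of $L_\pm$ over $X$ which is orthogonal to $W_0$. It has the form
\[
a_\pm(X)=X^h\pm gX+i\eta_\pm(X),
\]
where $\eta_\pm(X)$ lies in $(W_1)_\C\cap(E_\pm)_\C$. We have
\begin{gather}
\la\eta_+,\eta_+\ra=2g,\qquad R+i\,d\eta_+\in\fl_+,\label{rel1}\\
\eta_+-\eta_-\in\fl_1,\qquad \eta_++\bar\eta_-\in\fl_2 .\label{rel2}
\end{gather}
Relations (\ref{rel1}) follow from the isotropy and the integrability of $L_+$. Relations (\ref{rel2}) follow by considering $a_+-a_-\in L_1$ and $a_+-\bar a_-\in L_2$.

The $W_1$-component of the second relation (\ref{rel1}) shows that $\mathrm{Re}\,\eta_+$ is closed. So
\[
\mathrm{Re}\,\eta_+=d\phi,\qquad \phi=\mu+\xi:\Delta^0\to V\oplus V^* .
\]
Since $E_+$ is positive definite, the first relation (\ref{rel1}) gives
\begin{equation}\label{spacelike}
\la d\phi,d\phi\ra\ge2g .
\end{equation}

\subsubsection{Behaviour at the boundary}

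\begin{lem}\label{boundary}
The map $\phi$ is admissible, for suitable functions $\ell_f$. In any chart as in Lemma \ref{untwist}, the normal of the facet $\{r_j=0\}$ is $v_j=\pm\partial_{\theta_j}$.
\end{lem}

\begin{proof}
Consider the slice $\Sigma=\{t=0,\ z\in\R^q\}$, with coordinates $s_i$ and $\rho_j=\mathrm{Re}\,z_j$, now of either sign. Along $\Sigma$, the bundle $T^*\Delta^0$ extends smoothly as the span of the $d\rho_j$ and $ds_i$. Therefore $\cK$, $X^h$, $g$ and $\cW$ extend smoothly, and $g$ remains positive definite. Modulo this span, a smooth frame of the extension of $\cW$ is
\begin{equation}\label{slice-frame}
\rho_j^{-1}\partial_{\theta_j},\quad \rho_j\,d\theta_j,\quad \partial_{t_i},\quad dt_i,\quad \R^\varepsilon .
\end{equation}

Take a point of $\Sigma$ with $\rho_j=0$. The $j$-th circle acts on the fibre of $E$, with non-trivial part
\[
E^{(j)}=\spn\{\partial_{\rho_j},\ \rho_j^{-1}\partial_{\theta_j},\ d\rho_j,\ \rho_jd\theta_j\}.
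\]
Both $\cG$ and $\cF_1$ commute with this action. So $E^{(j)}\cap E_\pm$ is a plane, on which $\cF_1$ is $\epsilon_\pm$ times the rotation by a right angle, for signs $\epsilon_\pm$.

For $X=\partial_{\rho_j}$ we have $gX=\kappa\,d\rho_j$ with $\kappa>0$. The null vector $X^h$ differs from $\partial_{\rho_j}$ by a multiple of $\rho_jd\theta_j$. Thus $(1-i\cF_1)(X^h\pm gX)$ is an element of $L_\pm\cap E^{(j)}_\C$ which lies over $X$.

Together with Lemma \ref{standard}, this shows that $L_\pm$ projects onto $(T\Sigma)_\C$. Consequently $\eta_\pm$ has smooth coefficients in the frame (\ref{slice-frame}). At $\rho_j=0$, its component in $E^{(j)}$ is
\begin{equation}\label{residue}
-\epsilon_\pm\big(\rho_j^{-1}\partial_{\theta_j}\pm\kappa\,\rho_jd\theta_j\big)\otimes d\rho_j .
\end{equation}

Put $v_j=-\epsilon_+\partial_{\theta_j}\in W$. By (\ref{residue}), the $W$-valued form $d\phi-\sum_jv_j\,d\rho_j/\rho_j$ is smooth on $\Sigma$. It is closed, and it is invariant under the reflections $\rho_j\mapsto-\rho_j$, which are induced by elements of $T$. Its primitive is therefore even in each $\rho_j$, and so is a smooth function of $(r_j,s_i)$. The $v_j$ are independent because the $p(v_j)$ are. This proves (A1).

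By (\ref{residue}) again, $d\la v_j,\phi\ra=\rho_j\beta_j$, where $\beta_j$ is smooth and equals $\kappa\,d\rho_j$ at $\rho_j=0$. This proves (A2), for a suitable constant $c_j$. Both $v_j$ and $c_j$ are determined by $\phi$ and are locally constant along the facet, so they depend only on the facet. Condition (A3) follows from (\ref{spacelike}), applied to combinations of the $\partial_{s_i}$.

It remains to see that each normal lies in $V$ or in $V^*$. The residues of $\eta_+$ and $\eta_-$ along $\rho_j=0$ are $v_j$ and $\epsilon_+\epsilon_-v_j$. If $\epsilon_+=\epsilon_-$, then (\ref{rel2}) gives $v_j\in\fl_2\cap W\subset V^*$. Otherwise it gives $v_j\in\fl_1\cap W\subset V$.
\end{proof}

\subsubsection{Conclusion of the proofs}

By Proposition \ref{global}, we obtain a polar pair with $\Delta\cong\bar P$. In particular $\Delta$ is contractible, and $M^0\cong\Delta^0\times T$. The vectors $p(v_f)$ generate the isotropy circles, so those at any point form part of a basis of $\Lambda$. They generate $\Lambda$ because $M$ is simply connected. Hence $(P,Q,W_0,I)$ is a toric datum $\cD$.

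\begin{proof}[Proof of Theorem \ref{maximal}]
Standard charts give local equivariant diffeomorphisms between $M$ and $M(\cD)$ over $\Delta$. By \cite[Theorem 3.1]{haefliger}, an equivariant diffeomorphism which preserves every orbit is multiplication by a smooth invariant $T$-valued function. So the obstruction to patching the local diffeomorphisms lies in $H^2(\Delta,\Lambda)=0$.

If the normals span $V\oplus V^*$, then the last paragraph of the proof of Lemma \ref{boundary} shows that both inclusions in Lemma \ref{real-parts} are equalities. The structure is then toric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
The bundles $\cF_1T^*\Delta^0$ and $\cF_2T^*\Delta^0$ lie in $\cK$ and are exchanged by $\cG$. So they lie in $\cW$. By the proof of Lemma \ref{real-parts}, they are equal to $V$ and $V^*$ respectively. Thus
\[
\cF_2X^h=\cF_1gX\in V,\qquad \cF_1X^h=\cF_2gX\in V^* .
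\]
It follows that $a_+(X)=(1-i\cF_1)(X^h+gX)$, and that $\eta_+(X)=-\cF_2X^h-\cF_1X^h$ is real. Hence $\cF_2X^h=-d\mu(X)$ and $\cF_1X^h=-d\xi(X)$. By skew-symmetry, all of (\ref{structure}) holds, with $X^h$ in place of $X$. Moreover,
\[
\la d\mu(X),d\xi(Y)\ra=\la\cG X^h,Y^h\ra=g(X,Y)
\]
is symmetric. So $\xi=d\psi(\mu)$ for a function $\psi$, which is a potential by Proposition \ref{potentials}.

Next we identify the bracket. As $\eta_+=d\phi$ is closed, (\ref{rel1}) shows that the real form $R$ takes values in $\fl_+$. Hence $R=0$. By (\ref{bracket}) and the invariance of the scalar product, constant sections of $W$ then commute with each other and with all $X^h$.

Let $X,Y$ be constant in the coordinates $\mu$. The bracket of the sections $X^h+i\,d\mu(X)$ and $Y^h+i\,d\mu(Y)$ of $L_2$ equals $[X^h,Y^h]$. This is a real section of $L_2$, so it vanishes. The vector fields $\pi(X^h)$ thus define a flat connection on $M^0\to\Delta^0$. The resulting trivialization identifies $E|_{M^0}$, with its generalized K\"ahler structure, with the model (\ref{model}), (\ref{structure}).

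The identification $M^0\to M(\cD)^0$ is an isometry. The complements of these sets have codimension at least two, so $M$ and $M(\cD)$ are their metric completions. By the Myers--Steenrod theorem, the identification extends to a diffeomorphism. The bundle map respects the decompositions (\ref{split}), so it extends as well.

In the toric case, the only choices made in recovering $\cD$ and $\psi$ were the additive constants in $\phi$ and $\psi$. Applied to a model, the procedure returns its datum and its potential. This proves uniqueness.
\end{proof}

\section{The torus and the twisting forms}\label{twisting}

The normals span $\ft$ modulo $I^\perp$. Therefore
\[
\ft=(V\oplus V^*)/N,\qquad N:=I^\perp\cap(V\oplus V^*).
\]
The lattice condition and the manifold $M(\cD)$ depend only on $P$, $Q$ and $N$. In particular $k\le2d$, that is, $k\le\frac23n$. In the case of equality the normals span $V\oplus V^*$.

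\begin{lem}\label{N}
Let $N\subset V\oplus V^*$ be a subspace for which the lattice condition of Definition \ref{datum} holds in $(V\oplus V^*)/N$.

i) It comes from a toric datum with $\varepsilon=0$ if and only if it is isotropic and $d-\dim N$ is even.

ii) It comes from a toric datum with $\varepsilon=1$ if and only if the scalar product is positive semi-definite of rank at most one on $N$.
\end{lem}

\begin{proof}
The conditions are necessary, because $I^\perp$ is positive semi-definite of rank $\varepsilon$ and $m=d-\dim N$.

Conversely, let $W_0$ be $N^\perp/(N\cap N^\perp)$ with the negative of the induced scalar product, where $N^\perp$ is taken in $V\oplus V^*$. If $\varepsilon=1$ and $N$ is isotropic, add a positive line. Then $W_0$ has signature $(m+\varepsilon,m)$, and it admits a linear generalized K\"ahler structure. Take for $I$ the graph of the projection $N^\perp\to W_0$.
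\end{proof}

\begin{prop}\label{twist}
i) The algebroid $E(\cD)$ is twisted if and only if $\rec P$ is not a linear subspace.

ii) If some linear combination of the normals is a non-null vector of $N$, then $F$ is not exact.
\end{prop}

\begin{proof}
i) If $\rec P$ is a subspace, the normals span the isotropic space $\rec P\oplus\rec Q$, which has dimension $d$. It maps onto $\ft$, and $k\ge d$. So it is a complement to $I^\perp$. It can serve as $I'$ in every chart, and $E(\cD)$ is untwisted.

Conversely, suppose that $E(\cD)$ is untwisted. Averaging first $A$ and then $b$ in (\ref{gauge}), we find an equivariant isomorphism with $E_{0,0}$. By Lemma \ref{boundary}, all normals then lie in the isotropic subspace $\ft\subset W$. So $\rec P=-\cone\{v_b\}$ is annihilated by all $v_a$. Their common kernel is contained in $\rec P$, and hence equals it.

ii) If $F$ is exact, then $E(\cD)$ is equivariantly isomorphic to some $E_{H,0}$. The unit section $e$ of the summand $\R$ defines a vector of $I^\perp\setminus I$. The trivializations of Lemma \ref{untwist} can now be chosen with $A=0$, so $e$ is orthogonal to all normals by Lemma \ref{boundary}. But $e$ is not orthogonal to any non-null vector of $I^\perp$, because $I^\perp/I$ is a line. This contradicts the hypothesis.
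\end{proof}

This completes the proof of Theorem \ref{intro-main}. In the twisted exact case, the closed form $H$ is $d^c$-exact for $J_\pm$ but not exact. So neither complex structure satisfies the $dd^c$-lemma, and neither admits a K\"ahler metric. The next corollary completes the proof of Theorem \ref{intro-max}.

\begin{cor}\label{b2}
If $b_2(M(\cD))=0$, then $M(\cD)$ is diffeomorphic to $(S^3)^d$.
\end{cor}

\begin{proof}
The exact sequence
\[
H_2(M)\to H_2(M,M^0)=\Z^{\cA\sqcup\cB}\to H_1(M^0)=\Lambda
\]
shows that the normals are linearly independent. So neither recession cone contains a line, and by polarity both have interior points. Hence $P$ and $Q$ are translates of polar simplicial cones. By Lemma \ref{compactification}, $\bar P$ is a cube whose $2d$ facets are labelled by a basis of $\Lambda$. This is the orbit space of the standard action on $(S^3)^d$.
\end{proof}

\section{Examples}\label{examples}

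\subsection{Delzant polytopes and the case $d=1$}

If $P$ is a Delzant polytope, then $(P,V^*)$ is a polar pair. Taking $W_0=0$ and $I=V$ gives the toric K\"ahler manifold of $P$, and $\psi$ is its symplectic potential in the sense of \cite{guillemin,abreu}.

Let $d=1$, and let $P,Q$ be half-lines with $\la v_a,v_b\ra=-1$. For $N=0$ we obtain twisted $B_3$-generalized K\"ahler structures on $S^3$. For $N=\R(v_a-v_b)$, which is a positive line, we obtain $B_2$-generalized K\"ahler structures on $S^2$ with $F$ not exact.

\subsection{Rational cones}

\begin{proof}[Proof of Theorem \ref{intro-ex} i)]
Let $C^\circ$ be the polar cone of $C$. The affine toric varieties of $-C^\circ$ and $-C$ have projective toric resolutions \cite[Theorem 11.1.9]{cls}. The fans of these resolutions are the normal fans of simple polyhedra $P$ and $Q$, whose primitive normals at each vertex form a basis of $(\Z^d)^*$ and $\Z^d$ respectively.

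Then $(P,Q)$ is a polar pair with $\rec P=C$. The lattice condition holds for $N=0$, with $\Lambda=\Z^d\oplus(\Z^d)^*$. The claim follows from Lemma \ref{N} and Theorem \ref{intro-main}.
\end{proof}

\subsection{Dimensions five and six}

The manifold $M(\cD)$ is spin if and only if some homomorphism $\Lambda\to\Z/2$ takes the value $1$ on all $p(v_f)$. Indeed, the spin structures on $\Delta^0\times T$ differ from the invariant one by homomorphisms $\Lambda\to\Z/2$, and the invariant one extends over no meridian disc.

We use Oh's classification \cite{oh6,oh5}. Consider a closed simply connected $n$-manifold with a locally standard action of $T^{n-2}$, whose orbit space is a polygon with $e\ge4$ edges. If $n=6$ and the manifold is spin, it is $\#_{e-4}(S^2\times S^4)\,\#_{e-3}(S^3\times S^3)$. If $n=5$, it is $\#_{e-3}(S^2\times S^3)$ in the spin case. In the non-spin case, one summand is replaced by the non-trivial $S^3$-bundle over $S^2$.

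\begin{proof}[Proof of Theorem \ref{intro-ex} ii) and iii)]
Let $d=2$ and $r\ge0$. Consider the normals
\[
v_j=(j,1)\in V^*\quad(0\le j\le r+1),\qquad
w_1=(-1,0),\quad w_2=(1,-r-1)\in V,
\]
and the polyhedra
\[
P=\{\la v_j,\mu\ra+j^2\ge0\ \text{for all }j\},\qquad
Q=\{\la w_1,\xi\ra\ge0,\ \la w_2,\xi\ra\ge0\}.
\]
We have $\la v_j,w_1\ra=-j$ and $\la v_j,w_2\ra=j-r-1$, so $(P,Q)$ is a polar pair. The polygon $\bar P$ has $r+4$ edges, in the cyclic order $v_0,\dots,v_{r+1},w_2,w_1$.

For $N=0$ the lattice is $\Lambda_0=\Z^2\oplus\Z w_1\oplus\Z w_2$, and the lattice condition holds. Define $h:\Lambda_0\to\Z/2$ by $h(x_1,x_2)=x_2$ and $h(w_1)=h(w_2)=1$. This is the unique homomorphism equal to $1$ on all normals, so the $6$-manifold is spin. Lemma \ref{N} i), Theorem \ref{intro-main} and Oh's classification prove ii).

Now let $N=\R\nu$, where $\nu=x-w_1+w_2$ and $x\in V^*$ is $(1,0)$ or $(0,-1)$. Then $\la\nu,\nu\ra$ equals $4$ or $2(r+1)$ respectively, and is positive. The vector $x$ is primitive, and the coefficients of $w_1$ and $w_2$ are units. So $\nu$ and any two consecutive normals form part of a basis of $\Lambda_0$. Hence the lattice condition holds in $\Lambda_0/\Z\nu$.

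By Lemma \ref{N} ii), Theorem \ref{intro-main} and Proposition \ref{twist} ii), we obtain $B_5$-generalized K\"ahler structures with $F$ not exact. The manifold is spin if and only if $h(\nu)=0$, that is, for the first choice of $x$ only. By Oh's classification, we obtain the spin and the non-spin manifold with $H_2=\Z^{r+1}$. By Barden's theorem \cite{barden}, these are the only closed simply connected $5$-manifolds with this homology. This proves iii).
\end{proof}

\end{document}
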